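\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\title{$c_2$ Invariants of Hourglass Chains via Transfer Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schnetz and Yeats expressed the $c_2$ invariant of a chain of hourglasses glued to a kernel as a Legendre sum attached to the kernel alone. We give a short proof of their formula. We regard an hourglass as a two-port electrical network and show that summing over its transfer matrices fixes the function $\chi(\zeta_1\zeta_2)$ on $\FF_q^2$ modulo $q$, where $\chi$ is the quadratic character. This is why the length of the chain does not matter. The proof uses neither quadratic denominator reduction nor computer algebra. It also shows that the invariant vanishes at every power of two.
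\end{abstract}

\section{Introduction}

The \emph{Kirchhoff polynomial} of a graph $G$ with edge variables $\alpha_e$ is
\[
\Psi_G=\sum_{\tau\text{ spanning tree}}\ \prod_{e\notin\tau}\alpha_e .
\]
Write $[F]_q$ for the number of zeros of a polynomial $F$ over $\FF_q$. If $G$ has at least three vertices, then $q^2$ divides $[\Psi_G]_q$, and the \emph{$c_2$ invariant} of $G$ is
\[
c_2^{(q)}(G)\equiv[\Psi_G]_q/q^2\mod q .
\]
Schnetz \cite{SFq} introduced it to study the arithmetic of Feynman periods. The graphs of main interest are $4$-regular graphs with one vertex deleted.

The standard tool for computing $c_2$ is Brown's denominator reduction \cite{Br,BS}, which removes one variable at a time as long as a certain polynomial splits into linear factors. Schnetz \cite{Sc2} extended it to a quadratic denominator reduction. For odd $q$ this works with \emph{Legendre sums} $(F)_q=\sum_\alpha\chi(F(\alpha))$, where $\chi$ is the quadratic character of $\FF_q$ and $\chi(0)=0$. With this extension Schnetz and Yeats \cite{SY} determined the $c_2$ invariants of hourglass chains. We prove their theorem in the following form; the terms are defined in Section~\ref{sec:background}.

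\begin{Theorem}\label{main}
Let $L$ be obtained by gluing a chain of $n\geq5$ hourglasses to a kernel $K$. Let $v$ be a vertex shared by hourglasses $j$ and $j+1$, where $2\leq j\leq n-2$. Let $K'$ be $K$ with two new edges $1$ and $2$, one across each pair of terminals. If $q$ is odd, then
\begin{equation}\label{maineq}
c_2^{(q)}(L-v)\equiv\Big(\alpha_1\big(\Psi^{1,2}_{K'}\big)^2\,\Psi^{2,2}_{K'}\,\Psi_{K',2}\Big)_q\mod q,
\end{equation}
the sum running over $\alpha_1$ and the edge variables of $K$. If $q$ is even, then $c_2^{(q)}(L-v)\equiv0\bmod q$.
\end{Theorem}

Theorem~1.1 of \cite{SY} is the case where $n\geq6$, $j\in\{2,n-2\}$, and $q$ is odd or equal to $2$. Its proof there is a long elimination with spanning forest polynomials, followed by a rescaling argument. At prime powers it relies on Knop's Chevalley--Warning--Ax theorem for double covers \cite[Appendix]{Sc2}.

Here we stop eliminating after fourteen ordinary reductions. Everything that remains follows from one elementary count for a triangle, Lemma~\ref{triangle}, and one sum over $\mathrm{SL}_2(\FF_q)$. The only results we import are standard identities for Dodgson polynomials and the ordinary reduction theorem of Brown and Schnetz.

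Several ingredients come from earlier work. The choice of the fourteen edges is that of \cite[Section~3.1]{SY}. For odd $q$, Proposition~\ref{closing} is equivalent to the formula reached at the end of \cite[Section~3.2]{SY}, and the entries of our transfer matrix are the ``together'' and ``apart'' polynomials of \cite[Section~3.3]{SY}. Two-port networks and the star--triangle transformation are classical circuit theory \cite{Ken,SR}. Transfer matrices of another kind, whose size depends on the prime, were applied to $c_2$ by Chorney and Yeats \cite{CY}. At primes the choice of $v$ is immaterial by a theorem of Panzer and Yeats \cite{PY}, which we do not use.

Section~\ref{sec:background} fixes notation, Section~\ref{sec:reductions} proves the theorem, and Section~\ref{sec:kernels} gives an example.

\section{Background}\label{sec:background}

\subsection{Dodgsons}

Let $\partial$ be the signed incidence matrix of $G$ with one row deleted, and let $\Lambda=\operatorname{diag}(\alpha_e)$. For edge sets $I,J$ of equal size, the \emph{Dodgson polynomial} $\Psi_G^{I,J}$ is, up to sign, the determinant of
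\[
\begin{pmatrix}\Lambda&\partial^\top\\ \partial&0\end{pmatrix}
\]
with rows $I$ and columns $J$ deleted. We normalize $\Psi^{I,I}_G=\Psi_{G\setminus I}$; no other sign will matter. An edge in the subscript has its variable set to zero. We use three standard facts \cite[Section~2]{Br}, \cite[Section~2]{BS}.
\begin{itemize}
\item[(D1)] For $e\notin I\cup J$ we have $\Psi^{I,J}_G=\pm\alpha_e\Psi^{I,J}_{G\setminus e}\pm\Psi^{I,J}_{G/e}$.
\item[(D2)] For disjoint $I,J$, each term of $\Psi^{I,J}_G$ is $\pm\prod_{e\notin Y\cup I\cup J}\alpha_e$, where $Y$ is an edge set disjoint from $I\cup J$ such that $Y\cup I$ and $Y\cup J$ are spanning trees.
\item[(D3)] $\Psi^{1,1}_{G,2}\Psi^{2,2}_{G,1}-\Psi_G^{12,12}\Psi_{G,12}=(\Psi^{1,2}_G)^2$ for any two edges $1,2$.
\end{itemize}

We think of elements of the cycle lattice $H_1(G)$ as currents, and pair them by $P(\phi,\psi)=\sum_e\alpha_e\phi_e\psi_e$. The next lemma is well known.

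\begin{Lemma}\label{gram}
If $G\setminus I$ and $G\setminus J$ are connected, then $\Psi^{I,J}_G$ is $\pm$ the determinant of $P$ on $H_1(G\setminus I)\times H_1(G\setminus J)$ in integral bases. Otherwise it is zero. In particular $\Psi_G=\det P$ for connected $G$.
\end{Lemma}

\begin{proof}
The off-diagonal blocks of the minor are the reduced incidence matrices of $G\setminus I$ and $G\setminus J$. If one of these graphs is disconnected, its block does not have full rank. Otherwise each is surjective over $\ZZ$ with kernel $H_1$, so unimodular changes of basis turn it into a zero block next to an identity block. Expanding along the identity blocks leaves the stated determinant. In the last claim the sign is $+$ because both sides are positive for positive $\alpha$.
\end{proof}

\subsection{Two-ports}

A \emph{two-port} is a graph $N$ with four distinct terminal vertices, split into a left pair and a right pair, called ports. Let $N'$ be $N$ with an edge $1$ across the left port and an edge $2$ across the right port. Write
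\[
\Psi_{N'}=A_N\alpha_1\alpha_2+B_N\alpha_1+C_N\alpha_2+D_N,\qquad
T_N=\begin{pmatrix}C_N&D_N\\A_N&B_N\end{pmatrix},\qquad W_N=\Psi^{1,2}_{N'} .
\]
We call $T_N$ the \emph{transfer matrix}. By (D3), $\det T_N=W_N^2$.

Suppose $G$ consists of two graphs $G_1,G_2$ that share exactly two vertices and no edge. Let a bar denote identification of these two vertices. Sorting spanning trees by the side on which the two vertices are joined gives
\begin{equation}\label{twosum}
\Psi_G=\Psi_{G_1}\Psi_{\overline{G}_2}+\Psi_{\overline{G}_1}\Psi_{G_2}.
\end{equation}
Let $N_1N_2$ be the two-port obtained by identifying the right port of $N_1$ with the left port of $N_2$, in either of the two ways. Applying \eqref{twosum} to each entry, and then taking determinants, gives
\begin{equation}\label{product}
T_{N_1N_2}=T_{N_1}T_{N_2},\qquad W_{N_1N_2}=\pm W_{N_1}W_{N_2}.
\end{equation}

\subsection{Triangles and hourglasses}

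Consider a triangle in a connected graph $G$, with a chosen apex. Give its two sides the variables $\beta,\gamma$ and its base the variable $\delta$. Put
\[
s=\beta+\gamma+\delta,\qquad
Z=\frac1s\begin{pmatrix}\beta(\gamma+\delta)&\beta\gamma\\ \beta\gamma&\gamma(\beta+\delta)\end{pmatrix},\qquad\text{so that}\quad\det Z=\frac{\beta\gamma\delta}{s}.
\]
The lattice $H_1(G)$ is the direct sum of $H_1(G\setminus\text{base})$ and the multiples of the triangle. The triangle pairs with itself to $s$. It pairs to $\pm(\beta i_1-\gamma i_2)$ with a cycle that avoids the base and carries currents $i_1,i_2$ away from the apex along the sides. Moreover
\[
\beta i_1^2+\gamma i_2^2-\tfrac1s(\beta i_1-\gamma i_2)^2=(i_1,i_2)Z(i_1,i_2)^\top .
\]
A Schur complement therefore gives the \emph{triangle rule}: for $s\neq0$, $\Psi_G$ is $s$ times the determinant of the form on $H_1(G\setminus\text{base})$ in which the two sides contribute $Z$ in place of $\operatorname{diag}(\beta,\gamma)$. Edge-disjoint triangles are orthogonal, so they can be eliminated together.

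An \emph{hourglass} $X$ consists of two triangles $ma_0a_1$ and $mb_0b_1$ with common apex $m$. Its left port is $\{a_0,b_0\}$ and its right port is $\{a_1,b_1\}$. The edges $ma_0,ma_1,a_0a_1$ have variables $\beta,\gamma,\delta$, and primes refer in the same way to the other triangle. With $R=Z+Z'$, the triangle rule gives $\Psi_{X'}=ss'\det(\operatorname{diag}(\alpha_1,\alpha_2)+R)$. Hence
\begin{equation}\label{TX}
T_X=ss'\begin{pmatrix}R_{11}&\det R\\1&R_{22}\end{pmatrix},\qquad
\pm W_X=ss'R_{12}=s'\beta\gamma+s\beta'\gamma' .
\end{equation}

A \emph{chain} of length $n$ is a product $X_1\cdots X_n$ of hourglasses. We write $m_i$ for the apex of $X_i$, and $m_ia_{i-1}a_i$, $m_ib_{i-1}b_i$ for its triangles. A \emph{kernel} is a two-port $K$ whose terminals have degree $2$ and whose other vertices have degree $4$. Gluing the chain to $K$ means identifying $\{a_0,b_0\}$ with the right port of $K$ and $\{a_n,b_n\}$ with the left port, with or without a twist. The resulting graph $L$ is $4$-regular.

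\subsection{Denominator reduction}

Order the edges of $G$ and put ${}^4\Psi=\Psi_G^{12,34}\Psi_G^{13,24}$. Whenever ${}^k\Psi=(f_1\alpha_{k+1}+f_0)(g_1\alpha_{k+1}+g_0)$, with $f_0,f_1,g_0,g_1$ polynomials in the later variables, put ${}^{k+1}\Psi=\pm(f_1g_0-f_0g_1)$.

\begin{Theorem}[{Brown and Schnetz \cite[Theorem~29]{BS}}]\label{DR}
Let $G$ be connected with $2h_1(G)\leq|E(G)|$. If ${}^k\Psi$ is defined and $5\leq k<|E(G)|$, then $c_2^{(q)}(G)\equiv(-1)^k[{}^k\Psi]_q\bmod q$ for every prime power $q$. The count is in the remaining $|E(G)|-k$ variables.
\end{Theorem}

\subsection{Elementary counts}

From now on all congruences are modulo $q$, and $\one(\cdot)$ is $1$ or $0$ according as its argument is true or false. For even $q$ we let $\chi$ be identically zero. For $a,b\in\FF_q$,
\begin{equation}\label{linear}
\sum_{t\in\FF_q}\one(at+b\neq0)\equiv-\one(a\neq0),\qquad\sum_{t\in\FF_q}\chi(at+b)\equiv0 .
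\end{equation}
For a symmetric $2\times2$ matrix $Q$ over $\FF_q$,
\begin{equation}\label{binary}
\#\{\ell\in\PP^1(\FF_q):\ell^\top Q\ell\neq0\}\equiv-\chi(-\det Q).
\end{equation}
Indeed, for odd $q$ a non-zero binary form has $1+\chi(-\det Q)$ zeros on $\PP^1$. For even $q$ the form $\ell^\top Q\ell$ is the square of a linear form, so the count is $0$ or $q$.

Finally, a ternary quadratic form has $1$, $q+1$, $2q+1$ or $q^2+q+1$ zeros on $\PP^2(\FF_q)$. So the number of points at which it does not vanish is divisible by $q$.

\section{Hourglass reductions}\label{sec:reductions}

If $L$ is disconnected, then so is $K'$, and both $c_2^{(q)}(L-v)$ and the Legendre sum in \eqref{maineq} vanish. So assume that $L$ is connected. By symmetry take $v=a_j$. The graph $G=L-v$ is connected and has $2h_1(G)=|E(G)|$. Removing two, respectively four, hourglasses around $v$ from $L$ leaves the two-ports
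\[
N=X_{j+2}\,M\,X_{j-1}\qquad\text{and}\qquad M=X_{j+3}\cdots X_n\,K\,X_1\cdots X_{j-2}.
\]
Thus $M$ consists of $K$ and $n-4\geq1$ hourglasses.

\subsection{Initial reductions}

Let $\widehat M$ be obtained from $M$ by adding a vertex $u$ and two triangles with apex $u$, one on each port. Their bases are new edges across the ports. Let $s$ and $s'$ be the sums of the variables of these two triangles.

\begin{Proposition}\label{initial}
$c_2^{(q)}(L-v)\equiv-\#\{ss'\,W_M\Psi_{\widehat M}\neq0\}$, counted in the edge variables of $\widehat M$.
\end{Proposition}

\begin{proof}
In this proof the labels $1,\dots,8$ denote the edges of $G$ outside $N$:
\[
\begin{array}{llll}
1=b_jb_{j-1},&2=b_jm_j,&5=m_jb_{j-1},&7=m_ja_{j-1},\\
3=b_jb_{j+1},&4=b_jm_{j+1},&6=m_{j+1}b_{j+1},&8=m_{j+1}a_{j+1}.
\end{array}
\]
Apply (D2) to $\Psi_G^{12,34}$. The set $Y$ contains neither $5$ nor $6$, because $125$ and $346$ are triangles. It must then contain $7$ and $8$, because $Y\cup\{3,4\}$ has to reach $m_j$ and $Y\cup\{1,2\}$ has to reach $m_{j+1}$. So this factor of ${}^4\Psi$ is divisible by $\alpha_5\alpha_6$ and free of $\alpha_7,\alpha_8$. By (D1),
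\[
{}^8\Psi=\pm\Psi^{12,34}_{G\setminus56/78}\ \Psi^{13,24}_{G/56\setminus78}.
\]

We identify both factors by Lemma~\ref{gram}; in each, only edges of $N$ contribute to the pairing. In the first minor, deleting $1,2$ or $3,4$ leaves $N$ with a path across one port or the other. So the first factor is $\pm W_N$. In the second minor, deleting $1,3$ or $2,4$ leaves $N$ with a path from $b_{j-1}$ to $b_{j+1}$. So the second factor is $\pm\Psi_{N^*}$, where $N^*$ is $N$ with these two vertices merged into one vertex $u$. By \eqref{product},
\[
{}^8\Psi=\pm W_{X_{j+2}}W_MW_{X_{j-1}}\Psi_{N^*}.
\]

Use the notation of \eqref{TX} for $X_{j-1}$. Its triangle $m_{j-1}a_{j-2}a_{j-1}$ meets the rest of $N^*$ only in $m_{j-1}$ and $a_{j-2}$. By \eqref{twosum}, $\Psi_{N^*}=\beta(\gamma+\delta)\Psi_0+s\Psi_1$, where $\Psi_0$ belongs to the rest of $N^*$, and $\Psi_1$ to the rest with those two vertices identified. Reducing $\delta$ (equivalently $s$), then $\beta$, then $\gamma$ gives, up to signs,
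\begin{align*}
W_{X_{j-1}}\Psi_{N^*}&=\big(\beta'\gamma's+s'\beta\gamma\big)\big((\beta\Psi_0+\Psi_1)s-\beta^2\Psi_0\big)\\
&\longmapsto\ \beta\cdot\big(\beta(\beta'\gamma'+s'\gamma)\Psi_0+s'\gamma\Psi_1\big)\ \longmapsto\ \gamma\cdot s'\Psi_1\ \longmapsto\ s'\Psi_1 .
\end{align*}
The other factors are carried along. In the graph of $\Psi_1$, the remaining triangle of $X_{j-1}$ has become the triangle through $u$ and the right port of $M$.

The mirror image of this calculation applies to $X_{j+2}$. In the notation of the proposition we obtain ${}^{14}\Psi=\pm ss'W_M\Psi_{\widehat M}$. Now apply Theorem~\ref{DR}, noting that the numbers of zeros and of non-zeros add up to a multiple of $q$.
\end{proof}

\subsection{Counting over a triangle}

For a symmetric matrix
\[
Z=\begin{pmatrix}x+z&z\\z&y+z\end{pmatrix},\qquad\det Z=xy+yz+zx,
\]
over $\FF_q$, let $\nu(Z)$ be the number of triples $(\beta,\gamma,\delta)$ with $s\neq0$ whose triangle has matrix $Z$. The condition is $(x,y,z)=(\beta\delta,\gamma\delta,\beta\gamma)/s$, which is the star--triangle transformation.

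\begin{Lemma}\label{triangle}
\leavevmode
\begin{itemize}
\item[\rm(a)] $\nu(Z)\equiv\one(\det Z\neq0)-\one(x=0)-\one(y=0)-\one(z=0)$.
\item[\rm(b)] If $F(Z)=F_0+F_1(Z)+F_2\det Z$, with $F_0,F_2\in\FF_q$ and $F_1$ linear, then
\[
\sum_Z\nu(Z)\,\one(F(Z)\neq0)\equiv\#\{\ell\in\PP^1:F_1(\ell\ell^\top)\neq0\}-3\cdot\one(F_2\neq0).
\]
\item[\rm(c)] $\sum_Z\nu(Z)\,f(w^\top Zw)\equiv0$ for all $w\in\FF_q^2$ and all $f\colon\FF_q\to\ZZ$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) If $xyz\neq0$, the only possible preimage is $(\beta,\gamma,\delta)=\det Z\cdot(1/y,1/x,1/z)$, and it is a preimage exactly when $\det Z\neq0$. If exactly one, two or three of $x,y,z$ vanish, there are $0$, $q-2$ or $3(q-1)$ preimages. In these cases the right hand side is $0$, $-2$ or $-3$.

(b) We count the points with $F\neq0$ on each of the sets occurring in (a). On a plane where one of $x,y,z$ is constant, $F$ has degree at most one in each of the other two, and their product has coefficient $F_2$. Using \eqref{linear} twice, the count on such a plane is $\equiv\one(F_2\neq0)$. The whole space is a union of $q$ parallel planes of this kind, so it contributes $0$. The cone $\det Z=0$ is the union of the $q+1$ lines $\{t\ell\ell^\top:t\in\FF_q\}$, which overcounts the origin by $q$. By \eqref{linear}, the count on the cone is $\equiv-\#\{\ell:F_1(\ell\ell^\top)\neq0\}$. Now combine these by (a).

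(c) The right hand side of (b) is $\equiv0$ for $F=1$ and for $F=w^\top Zw-r$. Subtracting, each level set of $w^\top Zw$ has total weight $\equiv0$.
\end{proof}

We restate (b) for determinants. For a symmetric bilinear form $P$ on an $\FF_q$-vector space $U$ and a subspace $V$, let $\langle P\mid V\rangle$ be $1$ if $P$ is non-degenerate on $V$, and $0$ otherwise. Let $\pi\colon U\to\FF_q^2$ be linear and surjective. In coordinates of which the last two are $\pi$, the function $F(Z)=\det(P+\pi^*Z)$ has the shape required in (b). Here $F_2$ is the determinant of $P$ on $\ker\pi$, and $F_1(\ell\ell^\top)$ is, up to a non-zero factor, its determinant on $\ker(\ell^\top\pi)$. Hence
\begin{equation}\label{restrict}
\sum_Z\nu(Z)\,\langle P+\pi^*Z\mid U\rangle\equiv\sum_\lambda\langle P\mid\pi^{-1}\lambda\rangle-3\,\langle P\mid\ker\pi\rangle ,
\end{equation}
where $\lambda$ runs over the lines through the origin of $\FF_q^2$.

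\subsection{The triangles on the ports}

For any two-port $H$ put
\[
S_0(H)=-\sum_{W_H\neq0}\chi(-A_HD_H),
\]
where the sum is over the values in $\FF_q$ of the edge variables of $H$.

\begin{Proposition}\label{closing}
$c_2^{(q)}(L-v)\equiv S_0(M)$ for every prime power $q$.
\end{Proposition}

\begin{proof}
At least one port of $M$ lies in an hourglass. So if $M$ is disconnected, it stays so after adding an edge across that port. Then $W_M=0$ by Lemma~\ref{gram}, and both sides vanish by Proposition~\ref{initial}.

Now let $M$ be connected, and fix the values of its variables. By Proposition~\ref{initial} it suffices to show that the number $\Sigma$ of values of the six triangle variables with $ss'\Psi_{\widehat M}\neq0$ is $\equiv\chi(-A_MD_M)$.

Let $U$ be the cycle space over $\FF_q$ of $\widehat M$ without the two bases. Write the currents from $u$ to the left port as $\pi_1=(i_1,k-i_1)$, and those to the right port as $\pi_2=(i_2,-k-i_2)$. Since $M$ is connected, $(i_1,i_2,k)\colon U\to\FF_q^3$ is surjective with kernel $H_1(M;\FF_q)$. Let $P$ be the form on $U$ contributed by the edges of $M$. By the triangle rule,
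\[
\Sigma=\sum_{Z,Z'}\nu(Z)\nu(Z')\,\langle P+\pi_1^*Z+\pi_2^*Z'\mid U\rangle .
\]

Sum over $Z$ by \eqref{restrict}. The subspaces that appear are $\{i_1=t_1k\}$ for $t_1\in\FF_q$, together with $\{k=0\}$ and $\{i_1=k=0\}$. On the last two, $Z'$ enters only through $w^\top Z'w$ with $w=(1,-1)^\top$. They drop out by Lemma~\ref{triangle}(c).

On $\{i_1=t_1k\}$ the map $\pi_2$ is surjective, so we can sum over $Z'$ by \eqref{restrict}. The subspaces that appear are $\{i_1=t_1k,\ i_2=t_2k\}$ for $t_2\in\FF_q$, together with $\{i_1=k=0\}$ and $\{i_1=i_2=k=0\}$. The last two do not depend on $t_1$, so they drop out of the sum over $t_1$. Therefore
\[
\Sigma\equiv\sum_{t_1,t_2\in\FF_q}\langle P\mid\{i_1=t_1k,\ i_2=t_2k\}\rangle .
\]

Choose integral cycles $\phi_1,\phi_2,\phi_3$ dual to $i_1,i_2,k$. Let $Q(t_1,t_2,t_3)$ be the determinant of $P$ on a fixed integral basis of $H_1(M)$ followed by $t_1\phi_1+t_2\phi_2+t_3\phi_3$. This is a ternary quadratic form, and $\Sigma\equiv\#\{(t_1,t_2):Q(t_1,t_2,1)\neq0\}$. The cycles $\phi_1$ and $\phi_2$ restrict to unit currents through $M$ across the left and the right port, so Lemma~\ref{gram} gives
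\[
Q(t_1,t_2,0)=C_Mt_1^2\pm2W_Mt_1t_2+B_Mt_2^2 .
\]
The number of points of $\PP^2$ with $Q\neq0$ is $\equiv0$. Subtracting the line $t_3=0$ and using \eqref{binary}, we get $\Sigma\equiv\chi(W_M^2-B_MC_M)=\chi(-A_MD_M)$.
\end{proof}

For even $q$ we have $\chi=0$, so this proves Theorem~\ref{main} in that case. From now on $q$ is odd.

\subsection{Summing over an hourglass}

Below, $\zeta$ and $\eta$ are column vectors and $\rho$ is a row vector. For a vector of either kind put $\varphi(\zeta)=\chi(\zeta_1\zeta_2)$.

\begin{Lemma}\label{hourglass}
For all $\zeta,\eta\in\FF_q^2$, summing over the six variables of an hourglass $X$ gives
\begin{equation}\label{hsum}
\sum_{W_X\neq0}\chi\big((T_X\zeta)_1(T_X\eta)_2\big)\equiv-\chi(-1)\sum_{\rho\in\PP^1}\varphi(\rho)\,\chi\big((\rho\zeta)(\rho\eta)\big).
\end{equation}
In particular,
\begin{equation}\label{eigen}
\sum_{W_X\neq0}\varphi(T_X\zeta)\equiv\varphi(\zeta).
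\end{equation}
\end{Lemma}

\begin{proof}
The function $h(g)=\chi((g\zeta)_1(g\eta)_2)$ does not change when the matrix $g$ is multiplied by a non-zero scalar.

\emph{Terms with $ss'=0$.} If $s=s'=0$, then $W_X=0$. If $s=0$ and $s'\neq0$, clearing the denominator $s$ in \eqref{TX} gives
\[
T_X=s'\begin{pmatrix}-\beta^2&\beta\gamma\delta-w^\top Z'w\\0&-\gamma^2\end{pmatrix},\qquad w=(\gamma,\beta)^\top,\qquad W_X=\pm s'\beta\gamma .
\]
The sum over the second triangle is then $\equiv0$ by Lemma~\ref{triangle}(c). The case $s'=0$ is symmetric.

\emph{Terms with $ss'\neq0$.} A given matrix $R=Z+Z'$ arises $\sum_Z\nu(Z)\nu(R-Z)$ times. Expand $\nu(R-Z)$ by Lemma~\ref{triangle}(a) and evaluate each term by part (b). For $F=\det(R-Z)$ we have $F_2=1$ and $F_1(\ell\ell^\top)=-\ell^\top\operatorname{adj}(R)\ell$. By \eqref{binary} this term contributes $-\chi(-\det R)-3$. In the other three terms $R$ enters only through $F_0$, which does not affect (b). So the multiplicity of $R$ is $\equiv\kappa-\chi(-\det R)$, where $\kappa$ does not depend on $R$.

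The condition $W_X\neq0$ means $R_{12}\neq0$. The map
\[
R\longmapsto g=\frac1{R_{12}}\begin{pmatrix}R_{11}&\det R\\1&R_{22}\end{pmatrix}
\]
is a bijection from these $R$ onto the $g\in\mathrm{SL}_2(\FF_q)$ with $g_{21}\neq0$. Hence the left hand side of \eqref{hsum} is congruent to
\[
\kappa\sum_{g_{21}\neq0}h(g)\;-\;\chi(-1)\sum_{g\in\mathrm{SL}_2(\FF_q)}\chi(g_{12}g_{21})\,h(g).
\]

The first sum is $\equiv0$. To see this, add $t$ times the second row of $g$ to the first, and sum over $t$ by \eqref{linear}.

In the second sum, the summand is $f_1(\text{first row})\,f_2(\text{second row})$, where
\[
f_1(\rho)=\chi(\rho_2\cdot\rho\zeta),\qquad f_2(\rho)=\chi(\rho_1\cdot\rho\eta)
\]
are functions on $\PP^1$. Each ordered pair of distinct points of $\PP^1$ gives the rows of exactly $q-1$ matrices in $\mathrm{SL}_2(\FF_q)$. Also $\sum_{\PP^1}f_1\equiv0$ by \eqref{linear}. So the second sum equals
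\[
(q-1)\Big(\sum_{\PP^1}f_1\sum_{\PP^1}f_2-\sum_{\PP^1}f_1f_2\Big)\equiv\sum_{\PP^1}f_1f_2 ,
\]
which proves \eqref{hsum}.

Finally take $\eta=\zeta$; the case $\zeta=0$ is trivial. We have $\sum_{\PP^1}\varphi=0$, and the factor $\chi((\rho\zeta)^2)$ only removes the point $\rho=(\zeta_2,-\zeta_1)$. So the sum on the right of \eqref{hsum} is $-\chi(-1)\varphi(\zeta)$, which gives \eqref{eigen}.
\end{proof}

\subsection{The end of the proof}

For $g\in\mathrm{GL}_2(\FF_q)$ put
\begin{equation}\label{eps}
\varepsilon(g)=\sum_{\rho\in\PP^1}\varphi(\rho)\varphi(\rho g)=\sum_{\zeta\in\PP^1}\varphi(\zeta)\varphi(g\zeta).
\end{equation}
To see that the two sums agree, write $\zeta^\perp=(\zeta_2,-\zeta_1)$ and substitute $\rho=(g\zeta)^\perp$. Then $\rho g=(\det g)\,\zeta^\perp$, and the two resulting factors $\chi(-1)$ cancel. For a two-port $H$ put
\[
S(H)=\sum_{W_H\neq0}\varepsilon(T_H).
\]

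By \eqref{product}, $T_{XH}=T_XT_H$, and $W_{XH}\neq0$ exactly when $W_X\neq0$ and $W_H\neq0$. We claim that
\begin{equation}\label{absorb}
S_0(XH)\equiv S(H)\qquad\text{and}\qquad S(XH)\equiv S(H).
\end{equation}
For the first congruence, let $\eta$ and $\zeta$ be the first and second columns of $T_H$. Then $D_{XH}=(T_X\zeta)_1$ and $A_{XH}=(T_X\eta)_2$, so \eqref{hsum} produces the first sum in \eqref{eps}. For the second congruence, write $\varepsilon(T_XT_H)=\sum_\zeta\varphi(\zeta)\varphi(T_XT_H\zeta)$ and apply \eqref{eigen} to each vector $T_H\zeta$.

Exchanging the two ports of $H$ exchanges $B_H$ and $C_H$. This does not change $S_0(H)$. It transposes $T_H$ and swaps the two coordinates, so by \eqref{eps} it does not change $S(H)$ either. Since an hourglass is its own mirror image, \eqref{absorb} also holds with $HX$ in place of $XH$.

We can now remove the $n-4\geq1$ hourglasses from $M$ one at a time. With Proposition~\ref{closing} this gives
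\[
c_2^{(q)}(L-v)\equiv S_0(M)\equiv S(K).
\]
In the first sum of \eqref{eps} the point $\rho=(0,1)$ contributes nothing. For $\rho=(1,\alpha_1)$ we have
\[
\rho\,T_K=(C_K+\alpha_1A_K,\ D_K+\alpha_1B_K)=\big(\Psi^{2,2}_{K'},\ \Psi_{K',2}\big).
\]
Since $\one(W_K\neq0)=\chi(W_K^2)$, the sum $S(K)$ is the right hand side of \eqref{maineq}. This proves Theorem~\ref{main}.\qed

\section{Kernels}\label{sec:kernels}

The degrees of the vertices of $K$ were used only to check the hypothesis $2h_1(G)\leq|E(G)|$ of Theorem~\ref{DR}. So Theorem~\ref{main} holds for every two-port $K$ with $|E(K)|\leq2|V(K)|-4$.

As an example, let $K$ be an hourglass, so that $L$ is a closed ring of hourglasses. For odd $q$, equations \eqref{eps} and \eqref{eigen} give
\[
c_2^{(q)}(L-v)\equiv S(X)\equiv\sum_{\zeta\in\PP^1}\varphi(\zeta)^2=q-1\equiv-1 .
\]
For even $q$ the invariant vanishes. Thus $-c_2^{(q)}$ is the Legendre symbol $(4/q)$ at all prime powers. This is the symbol listed in \cite[Section~4]{SY} for the kernel with one internal vertex.

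\begin{thebibliography}{9}

\bibitem{Br}
Brown F., On the periods of some Feynman integrals, arXiv:0910.0114.

\bibitem{BS}
Brown F., Schnetz O., A K3 in $\phi^4$, \textit{Duke Math.~J.} \textbf{161} (2012), 1817--1862, arXiv:1006.4064.

\bibitem{CY}
Chorney W., Yeats K., $c_2$ invariants of recursive families of graphs, \textit{Ann. Inst. Henri Poincar\'e~D} \textbf{6} (2019), 289--311, arXiv:1701.01208.

\bibitem{Ken}
Kennelly A.E., Equivalence of triangles and three-pointed stars in conducting networks, \textit{Electrical World and Engineer} \textbf{34} (1899), 413--414.

\bibitem{PY}
Panzer E., Yeats K., Feynman symmetries of the Martin and $c_2$ invariants of regular graphs, arXiv:2304.05299.

\bibitem{SFq}
Schnetz O., Quantum field theory over $\mathbb F_q$, \textit{Electron.~J. Combin.} \textbf{18} (2011), 102, arXiv:0909.0905.

\bibitem{Sc2}
Schnetz O., Geometries in perturbative quantum field theory (with an appendix by F.~Knop), \textit{Commun. Number Theory Phys.} \textbf{15} (2021), 743--791, arXiv:1905.08083.

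\bibitem{SY}
Schnetz O., Yeats K., $c_2$ invariants of hourglass chains via quadratic denominator reduction, \textit{SIGMA} \textbf{17} (2021), 100, arXiv:2102.12383.

\bibitem{SR}
Seshu S., Reed M.B., \textit{Linear Graphs and Electrical Networks}, Addison-Wesley, Reading, Mass., 1961.

\end{thebibliography}
\end{document}
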